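\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\sB{{\mathcal B}}
\def\sD{{\mathcal D}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\wt{\widetilde}

\begin{document}

\title[Nonlocal Neumann problems in arbitrary open sets]
{H\"older estimates for nonlocal Neumann problems in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fractional $p$-Laplacian with the nonlocal Neumann condition. For all $d\ge1$, $s\in(0,1)$, $p\in(1,\infty)$ and every bounded open set in $\R^d$, we prove that solutions with bounded data are H\"older continuous up to and across the boundary. Neither the exponent nor the constant depends on the set. This follows from a H\"older estimate for jump kernels $|x-y|^{-d-sp}\sB(x,y)$ with $a(x)\vee a(y)\le\sB(x,y)\le a(x)+a(y)$, where the weight $a$ may vanish or blow up in an arbitrary way. As a consequence, the stable process resurrected by the Neumann rule has a H\"older continuous heat kernel on every bounded open set.
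\end{abstract}

\maketitle

\noindent{\bf MSC 2020:} Primary 35R11, 35B65; Secondary 60J46, 60J76.

\section{Introduction}\label{s:intro}

This paper concerns the boundary regularity of solutions of the nonlocal Neumann problem
\begin{equation}\label{e:neumann}
\begin{cases}
\displaystyle \mathrm{p.v.}\int_{\R^d}\vp(u(x)-u(y))j(x,y)\,dy=f(x), & x\in D,\\[8pt]
\displaystyle \int_{D}\vp(u(z)-u(y))j(z,y)\,dy=0, & z\in\R^d\setminus D.
\end{cases}
\end{equation}
Here $D\subset\R^d$, $d\ge1$, is a non-empty bounded open set, $s\in(0,1)$, $p\in(1,\infty)$, and
$$
\alpha:=sp,\qquad \vp(t):=|t|^{p-2}t,\qquad j(x,y):=|x-y|^{-d-\alpha}.
$$
The problem was introduced by Dipierro, Ros-Oton and Valdinoci \cite{DRV} for $p=2$, and was extended to other $p$ in \cite{BMPS, MPL}. We impose no condition on $\partial D$.

Our motivation is the following process, which corresponds to $p=2$, see \cite{DRV, Vo}. Run an isotropic $\alpha$-stable process in $D$. Whenever it jumps to a point $z\notin D$, put it back at once at a point $y\in D$ chosen with the density
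\begin{equation}\label{e:return}
\pi(z,y):=\frac{j(z,y)}{\int_D j(z,w)\,dw}.
\end{equation}
In the terminology of Kim, Song and Vondra\v{c}ek \cite{KSV}, $\pi$ is a return kernel. The resurrected process has the jump kernel $j+q$, where
\begin{equation}\label{e:q}
q(x,y):=\int_{\R^d\setminus D}j(x,z)\pi(z,y)\,dz
\end{equation}
is the resurrection kernel. In a half-space, $q/j$ blows up logarithmically at the boundary \cite{Ab, KSV}. The paper \cite{KSV} treats a large class of return kernels on the half-space, and proves the boundary Harnack principle and Green function estimates for the resulting processes before they reach the boundary.

The regularity theory of \eqref{e:neumann} has so far required both $p=2$ and a regular boundary. Audrito, Felipe-Navarro and Ros-Oton \cite{AFR} proved H\"older continuity up to the boundary in bounded Lipschitz domains. Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} found the optimal regularity in smooth domains. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} obtained heat kernel estimates in Lipschitz sets. These works pass through the kernel $q$, which is estimated by using the geometry of $\partial D$. For $p\ne2$ the exterior values cannot be eliminated by a kernel. Solutions are then known to be bounded in regular domains \cite{MPPL}, but we know of no H\"older estimate up to the boundary, even in a ball.

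This leaves open the question of for which $D$ and $p$ the solutions of \eqref{e:neumann} are H\"older continuous on $\overline D$. We show that they always are. Set
$$
\EE_D(u,v):=\frac12\iint_{(\R^d\times\R^d)\setminus(D^c\times D^c)}\vp(u(x)-u(y))(v(x)-v(y))j(x,y)\,dy\,dx,
$$
and let $\FF_D$ be the space of Borel functions $u$ on $\R^d$ with $u|_D\in L^p(D)$ and $\EE_D(u,u)<\infty$. As usual, $u\in\FF_D$ is a \emph{weak solution} of \eqref{e:neumann} if $\EE_D(u,v)=\int_Dfv\,dx$ for all $v\in\FF_D$.

\begin{thm}\label{t:neumann}
There exist $\gamma\in(0,1)$ and $C>0$, depending only on $d,s,p$, with the following property. Let $D\subset\R^d$ be any non-empty bounded open set, let $R$ be its diameter, and let $f\in L^\infty(D)$. Then every weak solution $u$ of \eqref{e:neumann} has a version that is continuous on $\R^d$, and
$$
|u(x)-u(y)|\le C\big(R^{\alpha}\|f\|_\infty\big)^{\frac1{p-1}}\Big(\frac{|x-y|}{R}\wedge1\Big)^{\gamma},\qquad x,y\in\R^d.
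$$
\end{thm}

Thus $D$ may have cusps, slits, infinitely many components, or a boundary of positive measure. There is no such theorem for the Laplacian, since Neumann solutions can jump across a slit. Theorem \ref{t:neumann} can be viewed as a Neumann counterpart of the uniform boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}, which holds for stable processes killed outside an arbitrary open set. For the Dirichlet problem with $p\neq2$ in Reifenberg flat domains, see \cite{Ny}.

Theorem \ref{t:neumann} rests on a local estimate in which $\1_D$ is replaced by a general weight. The proof allows several weights and exponents at once. For $i=1,\dots,m$, let $s_i\in(0,1)$ and $p_i\in(1,\infty)$, and define $\alpha_i$, $\vp_i$, $j_i$ from them as above. Let $a_i:\R^d\to[0,\infty)$ be Borel functions, and let $J_i:=j_i\sB_i$ with $\sB_i$ symmetric and Borel. We make two assumptions.

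\smallskip\noindent
\textbf{(A1)} $\int_{\R^d}a_i(y)(1+|y|)^{-d-\alpha_i}dy<\infty$ for each $i$, and $a:=\sum_ia_i$ is not a.e.\ zero.

\smallskip\noindent
\textbf{(A2)} $a_i(x)\vee a_i(y)\le\sB_i(x,y)\le a_i(x)+a_i(y)$ for each $i$ and all $x,y\in\R^d$.

\smallskip\noindent
Put $\mu_i(dx):=a_i(x)dx$ and
$$
\EE(u,v):=\frac12\sum_{i=1}^m\int_{\R^d}\int_{\R^d}\vp_i(u(x)-u(y))(v(x)-v(y))J_i(x,y)\,dy\,dx.
$$
The form $\EE_D$ is the case $m=1$, $a_1=\1_D$, $\sB_1(x,y)=\1_D(x)\vee\1_D(y)$.

\begin{defn}\label{d:sol}
Let $V\subset\R^d$ be open and let $f_1,\dots,f_m$ be bounded Borel functions. A bounded Borel function $u$ on $\R^d$ is a \emph{solution in $V$ with data $(f_i)$} if
$\sum_i\iint_{K\times K}|u(x)-u(y)|^{p_i}J_i(x,y)\,dy\,dx<\infty$ for every compact $K\subset V$, and
$$
\EE(u,v)=\sum_i\int f_iv\,d\mu_i
$$
for every bounded Borel function $v$ with compact support in $V$ and $\EE(v,v)<\infty$.
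\end{defn}

By H\"older's inequality near the support of $v$, and by \textbf{(A1)}--\textbf{(A2)} away from it, the integral $\EE(u,v)$ converges absolutely.

\begin{thm}\label{t:local}
There exist $\gamma\in(0,1)$ and $C>0$, depending only on $d$, $m$ and the numbers $s_i,p_i$, with the following property. Suppose that \textbf{(A1)}--\textbf{(A2)} hold and that $u$ is a solution in $B(x_0,R)$ with data $(f_i)$. Then $u$ has a version such that for all $x,y\in B(x_0,R/2)$,
$$
|u(x)-u(y)|\le C\Big(\|u\|_\infty+\sum_i\big(R^{\alpha_i}\|f_i\|_\infty\big)^{\frac1{p_i-1}}\Big)\Big(\frac{|x-y|}{R}\Big)^\gamma.
$$
\end{thm}

In particular, bounded solutions in $\R^d$ with zero data are constant.

For $p=2$ we construct in Section \ref{s:res} the semigroup $(P_t)$ of the resurrected process on $L^2(D)$. Our last result concerns its density.

\begin{corollary}\label{c:heat}
Let $p=2$, and let $D$, $R$, $\gamma$ be as in Theorem \ref{t:neumann}. Then $P_t$ has a symmetric density $h_t(x,y)$, defined on all of $\overline D\times\overline D$, such that for $t>0$ and $x,x',y\in\overline D$,
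$$
h_t(x,y)\le\frac{C}{|D|}\Big(\frac{R^\alpha}t\vee1\Big)^{1+\frac d\alpha},\qquad
|h_t(x,y)-h_t(x',y)|\le\frac{C}{|D|}\Big(\frac{R^\alpha}t\vee1\Big)^{2+\frac d\alpha}\frac{|x-x'|^\gamma}{R^\gamma},
$$
where $C$ depends only on $d$ and $s$.
\end{corollary}

We follow \cite{KSV} in reading a jump kernel that blows up at the boundary as a free jump followed by a return, as in \eqref{e:q}. Our control of the behavior near the boundary by the rate of long jumps has a loose parallel in \cite[Sections 5 and 6]{KSV}. In \cite{KSV} the two moves are composed and $q$ is estimated. We cannot do this in a general set, so we keep them apart. Each move then joins a point weighted by Lebesgue measure to a point weighted by $a$. This structure makes sense for every $p$, and \textbf{(A2)} expresses it. The proof has four steps.

The first step is to show that long jumps push $u$ away from one end of its range, see Lemma \ref{l:long}. The mass of $a$ may lie arbitrarily far away, so the usual tail estimates fail. We use instead the fact that returns from distant points depend little on the starting point.

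The second step is an energy inequality, Lemma \ref{l:energy}, whose main error term involves only jumps with \emph{both} ends in a level set. By the structure just described, this term is bounded by a power larger than one of the size of the level set, see Lemma \ref{l:small}.

The third step is an iteration of De Giorgi type, which reduces the oscillation, see Proposition \ref{p:key}. The superlinear bound from the second step takes the place of the Sobolev inequality. This is why no information on the weight is needed.

The last step is the boundedness of weak solutions of \eqref{e:neumann}. It comes from a Sobolev inequality with the effective dimension $d+\alpha$, valid on every bounded set, see Lemma \ref{l:sobolev}.

Nonlocal energy inequalities for general $p$ are developed in \cite{DKP}. The use of long jumps as a source of positivity also appears in \cite{Si, CCV, Co}. The proof of Lemma \ref{l:sobolev} follows the method of Hedberg \cite{He}.

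We close with some comments on the assumptions. The estimate in Theorem \ref{t:local} does not depend on the integrals in \textbf{(A1)}. By contrast, the theories of degenerate equations in \cite{FKS} and \cite{BDOR} assume Muckenhoupt weights. The choice $m=2$, $a_1=\sB_1=1$, $\sB_2(x,y)=a_2(x)+a_2(y)$ gives a nonlocal double phase equation. For such equations, \cite{DFP} assumes a bounded coefficient and $\alpha_2\le\alpha_1$, and \cite{BOS} assumes a $C^\beta$ coefficient and $\alpha_2\le\alpha_1+\beta$. Those papers allow general coefficients of two variables. For coefficients of the form $a_2(x)+a_2(y)$, Theorem \ref{t:local} removes all these conditions for bounded solutions. Assumption \textbf{(A2)} cannot be weakened to comparability, see Remark \ref{r:comparable}. Our exponent $\gamma$ is small. For $p=2$ and smooth $D$, the exponents in \cite{AFR, DRVW} are better.

\smallskip
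\textbf{Notation.} We write $B_r:=B(0,r)$, and $|A|$ for the Lebesgue measure of $A$. We put
$$
\mu:=\sum_i\mu_i,\qquad \nu(dx):=dx+\mu(dx),\qquad J:=\sum_iJ_i.
$$
A lower star denotes a minimum over $i$ and an upper star a maximum, as in $s_*$, $p_*$, $p^*$, $\alpha_*$, $\alpha^*$. Unless stated otherwise, constants $c,c_k,C,C_k$ are positive and depend only on $d$, $m$ and the numbers $s_i,p_i$.

\section{The resurrection kernel}\label{s:res}

This section is needed only for Corollary \ref{c:heat}. Let $p=2$, $\sD:=\{u|_D:u\in\FF_D\}$, and
$$
Q(g,g):=\inf\{\EE_D(u,u):\,u\in\FF_D,\ u|_D=g\},\qquad g\in\sD.
$$

\begin{lemma}\label{l:form}
{\rm (a)} $(Q,\sD)$ is a closed, densely defined, Markovian form on $L^2(D)$. The infimum is attained at a function $Hg$, and $\EE_D(Hg,v)=Q(g,v|_D)$ for all $v\in\FF_D$.

\noindent{\rm (b)} If $|\partial D|=0$, then $Q(g,g)=\frac12\iint_{D\times D}(g(x)-g(y))^2(j+q)(x,y)\,dy\,dx$.
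\end{lemma}

\begin{proof}
(a) Equip $\FF_D$ with the inner product $\EE_D(u,v)+\int_Duv\,dx$. For $x\in D$ we have $(1+|y|)^{-d-\alpha}\le c(D)j(x,y)$ and $u(y)^2\le2(u(x)-u(y))^2+2u(x)^2$. Hence the norm of $\FF_D$ controls $\int u(y)^2(1+|y|)^{-d-\alpha}dy$, and $\FF_D$ is complete by Fatou's lemma. The functions that vanish on $D$ form a closed subspace. The extension $Hg$ of $g$ orthogonal to this subspace is the minimizer, and it satisfies the stated identity. The map $H$ identifies $\sD$ isometrically with the orthogonal complement, so $Q$ is closed. Finally, $C_c^\infty(D)\subset\sD$, and normal contractions do not increase $\EE_D$.

(b) For $z\notin\overline D$, the minimum over $t\in\R$ of $\int_D(g(x)-t)^2j(x,z)\,dx$ is attained at $t=\int_Dg(y)\pi(z,y)\,dy$. It equals
$\frac12\iint_{D\times D}(g(x)-g(y))^2j(x,z)\pi(z,y)\,dy\,dx$. Integrate in $z$.
\end{proof}

We denote by $(P_t)$ the semigroup of $(Q,\sD)$ and by $\mathcal L$ its generator.

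\section{Scaling and some estimates}\label{s:scaling}

\begin{lemma}\label{l:scaling}
Let $u$ be a solution in $B(x_0,R)$ with data $(f_i)$, and let $r,K,\theta>0$ and $b\in\R$. Then $\wt u(x):=(u(x_0+rx)-b)/K$ is a solution in $B_{R/r}$ with
$$
\wt a_i(x)=\theta K^{p_i-1}r^{-\alpha_i}a_i(x_0+rx),\qquad \wt f_i(x)=K^{1-p_i}r^{\alpha_i}f_i(x_0+rx),
$$
and with $\sB_i$ transformed in the same way as $a_i$. Assumptions \textbf{(A1)}--\textbf{(A2)} are preserved. Also, $1-u$ is a solution with data $(-f_i)$.
\end{lemma}

\begin{proof}
Change variables in Definition \ref{d:sol}.
\end{proof}

\begin{lemma}\label{l:alg}
Let $p>1$ and $\vp(t)=|t|^{p-2}t$.

\noindent{\rm (a)} $\vp(t+\frac14)-\vp(t)\ge c(p)(1+|t|)^{p-2}$ for all $t\in\R$.

\noindent{\rm (b)} For $w_1,w_2\in[0,\ell]$ and $\xi_1,\xi_2\ge0$,
$$
-\vp(w_1-w_2)(\xi_1^pw_1-\xi_2^pw_2)\le(p-1)^{p-1}\ell^p|\xi_1-\xi_2|^p.
$$
\end{lemma}

\begin{proof}
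(a) The left-hand side is positive and continuous, and it is asymptotic to $\frac14(p-1)|t|^{p-2}$ as $|t|\to\infty$.

(b) By symmetry, assume that $w_1\ge w_2$. If $\xi_1\ge\xi_2$, the left-hand side is non-positive. If $\xi_1<\xi_2$, then
$$
\xi_1^pw_1-\xi_2^pw_2\ge\xi_2^p(w_1-w_2)-p\xi_2^{p-1}(\xi_2-\xi_1)\ell.
$$
So the left-hand side is at most $-t^p+pt^{p-1}\ell(\xi_2-\xi_1)$ with $t=\xi_2(w_1-w_2)$. Maximize over $t\ge0$.
\end{proof}

The next lemma is the source of the gain in our iteration. Let
$$
\sigma:=1\wedge\min_i\frac{p_i-\alpha_i}{d}>0.
$$

\begin{lemma}\label{l:small}
For every Borel set $A\subset B_2$,
$$
\sum_i\iint_{A\times A}|x-y|^{p_i}J_i(x,y)\,dy\,dx\le C\,\nu(A)^{1+\sigma}.
$$
\end{lemma}

\begin{proof}
On $B_2\times B_2$ we have $|x-y|^{p_i}j_i(x,y)\le c|x-y|^{\sigma d-d}$. By \textbf{(A2)} and symmetry, the sum is at most
$$
2c\int_A\int_A|x-y|^{\sigma d-d}\,dy\,\mu(dx).
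$$
The inner integral does not decrease if $A$ is replaced by the ball centered at $x$ with volume $|A|$. It is therefore at most $c|A|^\sigma$, and $\mu(A)|A|^\sigma\le\nu(A)^{1+\sigma}$.
\end{proof}

\section{The key technical result}\label{s:key}

\begin{prop}\label{p:key}
There exist $L\ge8$ and $\eps,\delta\in(0,1/2)$, depending only on $d$, $m$ and the numbers $s_i,p_i$, such that the following holds. Let $u$ be a solution in $U:=B_L$ with $|f_i|\le\eps$ for all $i$, and suppose that
\begin{equation}\label{e:hyp}
0\le u\le1\ \text{ in }U,\qquad |u(y)-\tfrac12|\le3(|y|/L)^{s_*}\ \text{ for }y\notin U.
\end{equation}
Then $u\ge\delta$ a.e.\ in $B_1$, or $u\le1-\delta$ a.e.\ in $B_1$.
\end{prop}

Until they are fixed in Subsection \ref{ss:proof}, $L\ge8$ and $\eps\in(0,1/2)$ are arbitrary, and \emph{no constant depends on them}. Throughout this section $u$ satisfies the hypotheses of the proposition.

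\subsection{Long jumps}
Write $\bar u:=u-\frac12$ and define
\begin{align*}
S&:=\sum_i\int_U\frac{\mu_i(dy)}{(1+|y|)^{d+\alpha_i}}, &
S_\pm&:=\sum_i\int_{U\cap\{\pm\bar u\ge0\}}\frac{\mu_i(dy)}{(1+|y|)^{d+\alpha_i}},\\
T&:=\sum_i\int_{U^c}\frac{(1+|\bar u(y)|)^{p_i-2}}{|y|^{d+\alpha_i}}\,\mu_i(dy), &
F&:=\sum_i\int_{U^c}\frac{\vp_i(\bar u(y))}{|y|^{d+\alpha_i}}\,\mu_i(dy).
\end{align*}
These numbers are finite because $u$ is bounded, and $S+T>0$ by \textbf{(A1)}. Multiplying all $a_i$ and $\sB_i$ by one constant, we may assume that
\begin{equation}\label{e:norm}
S+T=1.
\end{equation}
Let $\kappa:=\min_i4^{1-p_i}2^{-d-\alpha_i-1}$. The numbers $\kappa S_++F$ and $\kappa S_--F$ have sum at least $\kappa S$. Replacing $u$ by $1-u$ interchanges them, and preserves \eqref{e:hyp}, $S$ and $T$. So we may also assume that
\begin{equation}\label{e:side}
\kappa S_++F\ge\kappa S/2.
\end{equation}
We will show that then $u\ge\delta$ a.e.\ in $B_1$.

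For $\ell\in(0,1/4]$, put
$$
A(\ell):=\{x\in U:u(x)<\ell\},\qquad I(\ell):=\int_{B_1}(u(y)-\ell)_+^{p^*-1}dy.
$$
For $x\in A(\ell)\cap B_2$, define
$$
N_\ell(x):=\sum_i\int_{\R^d\setminus A(\ell)}\vp_i(u(y)-u(x))J_i(x,y)\,dy\in(-\infty,\infty].
$$

\begin{lemma}\label{l:long}
There exist $L_0\ge8$ and $c_0,C_0>0$ such that if $L\ge L_0$, then for all $\ell\in(0,1/4]$ and $x\in A(\ell)\cap B_2$,
$$
N_\ell(x)\ge c_0+a(x)\big(c_0I(\ell)-C_0L^{-\alpha_*}\big).
$$
\end{lemma}

\begin{proof}
We first integrate over $U\setminus A(\ell)$. There the integrand is non-negative, and $J_i(x,y)\ge\frac12(a_i(x)+a_i(y))j_i(x,y)$.

In the term with $a_i(y)$, keep only the points with $u(y)\ge1/2$. For these, $u(y)-u(x)\ge1/4$. Since $|x-y|\le2(1+|y|)$, this term, summed over $i$, is at least $\kappa S_+$.

In the term with $a_i(x)$, keep only $y\in B_1$. Since $|x-y|\le3$ and $(u(y)-\ell)_+\le1$, this term, summed over $i$, is at least $c_1a(x)I(\ell)$.

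We now integrate over $U^c$. By \textbf{(A2)},
\begin{equation}\label{e:split}
0\le J_i(x,y)-a_i(y)j_i(x,y)\le a_i(x)j_i(x,y).
\end{equation}
By \eqref{e:hyp}, for $y\notin U$,
\begin{equation}\label{e:growth}
|u(y)-u(x)|\le1+|\bar u(y)|\le4(|y|/L)^{s_*}\le4|y|/L.
\end{equation}
Since $s_*(p_i-1)<\alpha_i$, replacing $J_i$ by $a_i(y)j_i(x,y)$ causes a total error of at most
$$
c\sum_ia_i(x)\int_{|y|\ge L}(|y|/L)^{s_*(p_i-1)}|y|^{-d-\alpha_i}dy\le C_0a(x)L^{-\alpha_*}.
$$

It remains to estimate $\sum_i\int_{U^c}\vp_i(u(y)-u(x))j_i(x,y)\,\mu_i(dy)$. For $|x|<2$ and $|y|\ge8$,
$$
\big|j_i(x,y)-|y|^{-d-\alpha_i}\big|\le c|y|^{-d-\alpha_i-1}.
$$
Also $u(y)-u(x)\ge\bar u(y)+\frac14$. Hence Lemma \ref{l:alg}(a) and \eqref{e:growth} give
$$
\vp_i(u(y)-u(x))j_i(x,y)\ge\frac{\vp_i(\bar u(y))+(c_2-c_3/L)(1+|\bar u(y)|)^{p_i-2}}{|y|^{d+\alpha_i}}.
$$
If $L\ge L_0:=8\vee(2c_3/c_2)$, the remaining sum is thus at least $F+c_2T/2$.

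Altogether,
$$
N_\ell(x)\ge\kappa S_++F+c_2T/2+a(x)\big(c_1I(\ell)-C_0L^{-\alpha_*}\big).
$$
By \eqref{e:side} and \eqref{e:norm}, the first three terms add up to at least $(\kappa\wedge c_2)/2$.
\end{proof}

\subsection{An energy inequality}
For $k\ge0$, let $r_k:=1+2^{-k}$ and $r_k':=r_k-2^{-k-2}$. Choose $\eta_k:\R^d\to[0,1]$ with Lipschitz constant $2^{k+2}$, equal to $1$ on $B_{r_{k+1}}$ and to $0$ outside $B_{r'_k}$.

\begin{lemma}\label{l:energy}
Let $k\ge0$, $\ell\in(0,1/4]$, $A:=A(\ell)$ and $v:=\eta_k^{p^*}(\ell-u)_+$. Then
\begin{align*}
\int vN_\ell\,dx\le{}&\eps\int v\,d\mu+C_12^{kp^*}\ell^{p_*}\nu(A\cap B_{r_k})^{1+\sigma}\\
&+\ell^{p_*-1}\int v(x)\int_{A\setminus B_{r_k}}J(x,y)\,dy\,dx.
\end{align*}
\end{lemma}

\begin{proof}
The function $v$ is bounded and vanishes outside $A\cap B_{r_k'}$. It satisfies $|v(x)-v(y)|\le|u(x)-u(y)|+c2^k|x-y|$ on $B_3\times B_3$. By Definition \ref{d:sol}, \textbf{(A1)} and \textbf{(A2)}, we have $\EE(v,v)<\infty$. Hence $\EE(u,v)\ge-\eps\int v\,d\mu$.

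We split the absolutely convergent integral $\EE(u,v)$ according to the position of the pair $(x,y)$. The pairs with exactly one point in $A$ contribute $-\int vN_\ell\,dx$. Those with no point in $A\cap B_{r_k}$ contribute nothing.

If $x\in A\cap B_{r_k}$ and $y\in A\setminus B_{r_k}$, then $v(y)=0$ and $u(x)-u(y)\le\ell$. These pairs and their transposes contribute at most the last term in the lemma.

Finally, let $x,y\in A\cap B_{r_k}$. Apply Lemma \ref{l:alg}(b) with $p=p_i$, $w=\ell-u$ and $\xi=\eta_k^{p^*/p_i}$. The function $\xi$ has Lipschitz constant at most $c2^k$, so
$$
\vp_i(u(x)-u(y))(v(x)-v(y))\le c\,2^{kp^*}\ell^{p_*}|x-y|^{p_i}.
$$
Lemma \ref{l:small} now gives the middle term.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}\label{ss:proof}
Assume that $L\ge L_0$. Since $S\le1$, there is a constant $M$ with $\nu(B_2)\le M$. If $|x|\le r_0'=7/4$ and $|y|\ge2$, then $|x-y|\ge(1+|y|)/12$. Thus \textbf{(A2)} and $S\le1$ yield
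\begin{equation}\label{e:tail0}
\int_{U\setminus B_2}J(x,y)\,dy\le c_1(1+a(x)),\qquad|x|\le7/4.
\end{equation}

\smallskip\noindent
{\it Step 1: a lower bound on half of $B_1$.}
Let $\delta_0\in(0,1/8]$. Use Lemmas \ref{l:long} and \ref{l:energy} with $k=0$ and $\ell=2\delta_0$. We have $v\le2\delta_0$ everywhere, and $v\ge\delta_0$ on $B_1\cap\{u<\delta_0\}$. By \eqref{e:tail0} and $\nu(B_2)\le M$,
$$
|B_1\cap\{u<\delta_0\}|\le c_2\big(\eps+L^{-\alpha_*}+\delta_0^{p_*-1}\big).
$$
Fix $\delta_0$ so that $c_2\delta_0^{p_*-1}\le|B_1|/4$, and put $I_0:=(\delta_0/2)^{p^*-1}|B_1|/2$. Then fix $L\ge L_0$ and $\eps$ so that
$$
c_2(\eps+L^{-\alpha_*})\le|B_1|/4,\qquad\eps+C_0L^{-\alpha_*}\le c_0I_0/2.
$$
Now $u\ge\delta_0$ on at least half of $B_1$, so $I(\ell)\ge I_0$ for $\ell\le\delta_0/2$. For such $\ell$ and every $k\ge0$, Lemmas \ref{l:long} and \ref{l:energy} give, with $c_3:=c_0(1\wedge(I_0/2))$,
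\begin{equation}\label{e:main}
\begin{split}
c_3\int v\,d\nu\le{}&C_12^{kp^*}\ell^{p_*}\nu(A(\ell)\cap B_{r_k})^{1+\sigma}\\
&+\ell^{p_*-1}\int v(x)\int_{A(\ell)\setminus B_{r_k}}J(x,y)\,dy\,dx.
\end{split}
\end{equation}

\smallskip\noindent
{\it Step 2: iteration.}
Let $\delta\in(0,\delta_0/4]$, to be fixed below, and put
$$
\ell_k:=\delta(1+2^{-k}),\qquad A_k:=A(\ell_k)\cap B_{r_k},\qquad b:=2^{d+\alpha^*+1}\vee2^{(p^*+1)/\sigma}.
$$
We claim that
\begin{equation}\label{e:claim}
\nu(A_k)\le Mb^{-k},\qquad k\ge0.
\end{equation}
This holds for $k=0$. Suppose that it holds for $0,\dots,k$.

Let $|x|\le r_k'$. A point $y\in A(\ell_k)\cap(B_2\setminus B_{r_k})$ lies in $B_{r_n}\setminus B_{r_{n+1}}$ for some $0\le n<k$. Then $y\in A_n$, and
$$
|x-y|\ge r_{n+1}-r'_{n+1}=2^{-n-3}.
$$
By \textbf{(A2)}, \eqref{e:tail0} and the induction hypothesis,
$$
\int_{A(\ell_k)\setminus B_{r_k}}J(x,y)\,dy\le(1+a(x))\Big(c_1+\sum_{n<k}2^{(n+3)(d+\alpha^*)}\nu(A_n)\Big)\le c_4(1+a(x)),
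$$
where $c_4$ depends neither on $k$ nor on $\delta$.

We require that $c_4(2\delta)^{p_*-1}\le c_3/2$. With $\ell=\ell_k$, the last term of \eqref{e:main} is then at most half of the left-hand side, which is finite. Since $v\ge\delta2^{-k-1}$ on $A_{k+1}$, we obtain
$$
\nu(A_{k+1})\le c_5\delta^{p_*-1}2^{k(p^*+1)}\nu(A_k)^{1+\sigma}\le c_5\delta^{p_*-1}M^\sigma\cdot Mb^{-k}.
$$
Here we used $b^\sigma\ge2^{p^*+1}$. Fix $\delta$ so that also $c_5\delta^{p_*-1}M^\sigma\le1/b$. This proves \eqref{e:claim}.

The set $B_1\cap\{u<\delta\}$ is contained in every $A_k$, so it has Lebesgue measure zero. \qed

\begin{remark}\label{r:comparable}
The exact form of \textbf{(A2)} was used in \eqref{e:split}, and it cannot be replaced by $\sB(x,y)\asymp a(x)+a(y)$. Let $m=1$ and $p=2$, let $a$ be the indicator of $B(3e_1,1)\cup B(-3e_1,1)$, and let
$$
\sB(x,y)=(a(x)+a(y))(1+\1_{\{x_1y_1>0\}}).
$$
Put $u=\pm1$ on $B(\pm3e_1,1)$, and $u(z)=\int u(y)J(z,y)dy/\int J(z,y)dy$ for $z\in B_1$. Put $u=0$ elsewhere. Then $u$ is a solution in $B_1$ with zero data. However, $u(z)\to\pm1/3$ as $z\to0$ with $\pm z_1>0$.
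\end{remark}

\section{A Sobolev inequality and boundedness of solutions}\label{s:bounded}

In this section $D\subset B_1$ is a non-empty open set. We use the normalized objects
$$
\mu(dx):=|D|^{-1}\1_D(x)\,dx,\qquad\EE:=|D|^{-1}\EE_D.
$$
Thus $\mu$ is a probability measure, and a weak solution of \eqref{e:neumann} satisfies $\EE(u,v)=\int fv\,d\mu$ for all $v\in\FF_D$. Let
$$
\bar p:=p\,\frac{d+\alpha}{d}>p.
$$

\begin{lemma}\label{l:sobolev}
If $v\in\FF_D$ and $\mu(\{v=0\})\ge1/2$, then $\|v\|_{L^{\bar p}(\mu)}^p\le C\EE(v,v)$.
\end{lemma}

\begin{proof}
Let $E:=\EE(v,v)$ and $\Gamma(x):=\int_{\R^d}|v(x)-v(y)|^pj(x,y)\,dy$. Then $\int\Gamma\,d\mu\le2E$. So there is a point $x\in D$ with $v(x)=0$ and $\Gamma(x)\le4E$. This implies that $\int_{B_2}|v|^pdy\le cE$. We may therefore assume that $E>0$.

For $x\in D$ and $\rho\in(0,1]$, average the inequality $|v(x)|^p\le2^{p-1}(|v(x)-v(y)|^p+|v(y)|^p)$ over $y\in B(x,\rho)$. We get
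$$
|v(x)|^p\le c\big(\rho^\alpha\Gamma(x)+\rho^{-d}E\big).
$$
The choice $\rho^{d+\alpha}=E/(E+\Gamma(x))$ gives $|v(x)|^{\bar p}\le c(E+\Gamma(x))E^{\alpha/d}$. Integrate with respect to $\mu$.
\end{proof}

\begin{remark}
The exponent $\bar p$ is the largest one possible uniformly in $D$. Up to a dilation, take $D=B(3e_1,1)\cup B_r$ with $r$ small. Let $\rho^{d+\alpha}=r^d$ and $v(x)=(2-|x|/\rho)_+\wedge1$. Then $\EE(v,v)\le c(r^d\rho^{-\alpha}+\rho^d)=2c\rho^d$, while $\|v\|^p_{L^\beta(\mu)}\asymp\rho^{(d+\alpha)p/\beta}$. Letting $r\to0$ rules out $\beta>\bar p$.
\end{remark}

\begin{prop}\label{p:bounded}
Let $u$ be a weak solution of \eqref{e:neumann} with $f\in L^\infty(D)$, and let $k_0$ be a median of $u$ with respect to $\mu$. Then $|u-k_0|\le C\|f\|_\infty^{1/(p-1)}$ a.e.\ in $\R^d$.
\end{prop}

\begin{proof}
For $k\ge k_0$, let $v:=(u-k)_+\in\FF_D$ and $\psi(k):=\mu(\{u>k\})$. Then
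\begin{equation}\label{e:test}
\EE(v,v)\le\EE(u,v)=\int fv\,d\mu\le\|f\|_\infty\|v\|_{L^{\bar p}(\mu)}\psi(k)^{1-1/\bar p}.
\end{equation}
By Lemma \ref{l:sobolev} and Chebyshev's inequality, for $k'>k$,
$$
\psi(k')\le\Big(\frac{K}{k'-k}\Big)^{\bar p}\psi(k)^\beta,\qquad K:=c\|f\|_\infty^{\frac1{p-1}},\qquad\beta:=\frac{\bar p-1}{p-1}>1.
$$
Since $\psi(k_0)\le1$, Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} shows that $\psi(k_1)=0$ for $k_1:=k_0+2^{\beta/(\beta-1)}K$.

Now take $k=k_1$ in \eqref{e:test}. It gives $\EE(v,v)=0$, with $v=0$ a.e.\ in $D$. Since $j>0$, it follows that $v=0$ a.e.\ in $\R^d$. Apply the same argument to $-u$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\noindent\textbf{Proof of Theorem \ref{t:local}.}
Let $L,\eps,\delta$ be as in Proposition \ref{p:key}, and put
$$
\lambda:=(1-\delta)\vee L^{-s_*}\in(1/2,1),\qquad\gamma:=\frac{\log(1/\lambda)}{\log L},
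$$
$$
K:=2\|u\|_\infty+\sum_i\big(R^{\alpha_i}\|f_i\|_\infty/\eps\big)^{\frac1{p_i-1}}.
$$
We may assume that $K>0$. Fix $x_1\in B(x_0,R/2)$. By Lemma \ref{l:scaling}, $w(x):=u(x_1+Rx/2)/K$ is a solution in $B_1$ with data bounded by $\eps$. Its essential oscillation over $\R^d$ is at most $1$.

We prove by induction that the essential oscillation of $w$ over $B_{L^{-k}}$ is at most $\lambda^k$. Suppose that this holds for $0,\dots,k$. Let $b_k$ be the essential infimum of $w$ over $B_{L^{-k}}$, and put
$$
\wt w(x):=\lambda^{-k}\big(w(L^{-k-1}x)-b_k\big).
$$
Then $\wt w$ is a solution in $B_L$, and $0\le\wt w\le1$ a.e.\ in $B_L$. Its $i$-th datum is bounded by $\lambda^{-k(p_i-1)}L^{-(k+1)\alpha_i}\eps$. This is at most $\eps$, because $\lambda^{-1}\le L^{s_*}$.

Let $L^n\le|y|<L^{n+1}$ with $n\ge1$. We use the induction hypothesis if $n\le k$, and the global bound if $n>k$. In both cases, for a.e.\ such $y$,
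$$
|\wt w(y)|\le\lambda^{-n}\le2L^{s_*(n-1)}\le2(|y|/L)^{s_*}.
$$
So \eqref{e:hyp} holds after changing $\wt w$ on a null set. By Proposition \ref{p:key}, the essential oscillation of $\wt w$ over $B_1$ is at most $1-\delta\le\lambda$. This completes the induction.

Consequently, the essential oscillation of $u$ over $B(x_1,\rho)$ is at most $cK(\rho/R)^\gamma$, for all $x_1\in B(x_0,R/2)$ and $\rho>0$. The limit of the averages of $u$ over $B(x_1,\rho)$ as $\rho\to0$ is therefore a version of $u$ with the required estimate. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:neumann}.}
By translation and scaling, we may assume that $R=1$ and $D\subset B_1$. By Proposition \ref{p:bounded},
$$
\|u-k_0\|_{L^\infty(\R^d)}\le C\|f\|_\infty^{1/(p-1)}.
$$
Every test function in Definition \ref{d:sol} belongs to $\FF_D$. Hence $u-k_0$ is a solution in $\R^d$ with $m=1$, $a_1=\1_D$, $\sB_1(x,y)=\1_D(x)\vee\1_D(y)$ and $f_1=f\1_D$. Theorem \ref{t:local}, applied in every ball of radius $2$, gives the estimate for $|x-y|<1$. For $|x-y|\ge1$ it follows from the bound above. \qed

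\medskip
\noindent\textbf{Proof of Corollary \ref{c:heat}.}
We again assume that $R=1$ and $D\subset B_1$. All norms below refer to the probability measure $\mu$ of Section \ref{s:bounded}. On $L^2(\mu)$, the form of $(P_t)$ is $Q/|D|$.

Let $g\in\sD$ have median $k_0$, so that $k_0^2\le2\|g\|_2^2$. Applying Lemma \ref{l:sobolev} to $(Hg-k_0)_\pm$, we get
$$
\|g\|^2_{2n/(n-2)}\le c\big(Q(g,g)/|D|+\|g\|_2^2\big),\qquad n:=\frac{2(d+\alpha)}{\alpha}>2.
$$
For a symmetric Markov semigroup, this inequality implies that $\|P_t\|_{2\to\infty}\le c\,t^{-n/4}$ for $t\le1$, with a constant depending only on $n$ and the constant in the inequality, see \cite[Section 2.4]{Da}. By duality, the same bound holds for $\|P_t\|_{1\to2}$. By the spectral theorem, $\|\mathcal LP_t\|_{2\to2}\le1/t$. Writing $\mathcal LP_t=P_{t/3}(\mathcal LP_{t/3})P_{t/3}$, and using contractivity for $t>1$, we obtain
$$
\|P_t\|_{1\to\infty}\le c(t\wedge1)^{-1-d/\alpha},\qquad\|\mathcal LP_t\|_{1\to\infty}\le c(t\wedge1)^{-2-d/\alpha}.
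$$

By Lemma \ref{l:form}(a), $HP_tg$ is a weak solution of \eqref{e:neumann} with $f=-\mathcal LP_tg$. By Theorem \ref{t:neumann}, $P_tg$ has a continuous version on $\overline D$ with
$$
|P_tg(x)-P_tg(x')|\le c(t\wedge1)^{-2-d/\alpha}|x-x'|^\gamma\|g\|_1.
$$
Thus for every $x\in\overline D$, the functional $g\mapsto P_tg(x)$ is represented by a non-negative function $k_t(x,\cdot)\in L^\infty(\mu)$ with $\|k_t(x,\cdot)\|_1\le1$. The estimates above bound $\|k_t(x,\cdot)\|_\infty$ and $\|k_t(x,\cdot)-k_t(x',\cdot)\|_\infty$. The function
$$
h_t(x,y):=|D|^{-1}\int k_{t/2}(x,z)k_{t/2}(y,z)\,\mu(dz)
$$
is a symmetric density of $P_t$ with respect to Lebesgue measure, and it satisfies both estimates. \qed

\begin{thebibliography}{99}

\bibitem{Ab} N. Abatangelo, A remark on nonlocal Neumann conditions for the fractional Laplacian. \emph{Arch. Math.} 114 (2020).

\bibitem{AFR} A. Audrito, J.-C. Felipe-Navarro and X. Ros-Oton, The Neumann problem for the fractional Laplacian: regularity up to the boundary. \emph{Adv. Calc. Var.} 16 (2023).

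\bibitem{BMPS} B. Barrios, L. Montoro, I. Peral and F. Soria, Neumann conditions for the higher order $s$-fractional Laplacian $(-\Delta)^su$ with $s>1$. \emph{Nonlinear Anal.} 193 (2020).

\bibitem{BDOR} L. Behn, L. Diening, J. Ok and J. Rolfes, Nonlocal equations with degenerate weights. Preprint, 2024.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions. \emph{Probab. Theory Related Fields} 140 (2008).

\bibitem{BOS} S.-S. Byun, J. Ok and K. Song, H\"older regularity for weak solutions to nonlocal double phase problems. \emph{J. Math. Pures Appl.} 168 (2022).

\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, Regularity theory for parabolic nonlinear integral operators. \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Heat kernel estimates for Markov processes with blowing-up jump kernels. Preprint, 2025.

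\bibitem{Co} M. Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes. \emph{J. Funct. Anal.} 272 (2017).

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{DFP} C. De Filippis and G. Palatucci, H\"older regularity for nonlocal double phase equations. \emph{J. Differential Equations} 267 (2019).

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).

\bibitem{DRV} S. Dipierro, X. Ros-Oton and E. Valdinoci, Nonlocal problems with Neumann boundary conditions. \emph{Rev. Mat. Iberoam.} 33 (2017).

\bibitem{DRVW} S. Dipierro, X. Ros-Oton, E. Valdinoci and M. Weidner, The Neumann problem for the fractional Laplacian: optimal regularity via the Mellin transform. Preprint, 2025.

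\bibitem{FKS} E. B. Fabes, C. E. Kenig and R. P. Serapioni, The local regularity of solutions of degenerate elliptic equations. \emph{Comm. Partial Differential Equations} 7 (1982).

\bibitem{He} L. I. Hedberg, On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, Potential theory of Dirichlet forms with jump kernels blowing up at the boundary. arXiv preprint, August 2022.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press, 1980.

\bibitem{MPPL} D. Mugnai, K. Perera and E. Proietti Lippi, A priori estimates for the fractional $p$-Laplacian with nonlocal Neumann boundary conditions and applications. \emph{Commun. Pure Appl. Anal.} 21 (2022).

\bibitem{MPL} D. Mugnai and E. Proietti Lippi, Neumann fractional $p$-Laplacian: eigenvalues and existence results. \emph{Nonlinear Anal.} 188 (2019).

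\bibitem{Ny} K. Nystr\"om, Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains. arXiv:2610.21689, 2026.

\bibitem{Si} L. Silvestre, H\"older estimates for solutions of integro-differential equations like the fractional Laplace. \emph{Indiana Univ. Math. J.} 55 (2006).

\bibitem{Vo} Z. Vondra\v{c}ek, A probabilistic approach to a non-local quadratic form and its connection to the Neumann boundary condition problem. \emph{Math. Nachr.} 294 (2021).

\end{thebibliography}

\end{document}
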